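\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal rate for the kinetic Cucker-Smale model]
{Optimal rate and initial layer in the hydrodynamic limit of the kinetic
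Cucker-Smale flocking model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q84; Secondary: 35B25, 35D30}
\keywords{flocking, hydrodynamic limit, relative entropy, optimal rate, initial layer}

\begin{abstract}
We study the kinetic Cucker-Smale equation with noise and local alignment of
strength $1/\eps$. For data close to a local Maxwellian, its weak solutions
are known to converge to a strong solution of an isothermal Euler-flocking
system, with relative entropy $O(\eps)$. We prove the bound $O(\eps^2)$ for
smooth limits, together with a matching lower bound. More generally, the bound
is $O(\eps^{1+s})$ for limit velocities of class $C^{1,s}$, $0\le s\le1$, and
each exponent is optimal. The same rates hold, after an initial layer, for data
far from equilibrium with Gaussian tails and one derivative in space.
Convergence without a rate holds for rough bounded data under a mild tail
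condition, for instance a finite fourth moment. The proofs use the entropy
relative to a corrected Maxwellian, and a weighted $L^1$ estimate in the layer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kinetic versions of the flocking model of Cucker and Smale \cite{CS} describe a
large group of animals by its density in phase space. When local interactions
dominate, one would like to replace this density by the solution of a fluid
system. It is then natural to ask how large the resulting error is, and for
which initial states the replacement is legitimate. We consider these questions
for the equation
\begin{equation}\label{eq:kin}
 f^\eps_t+v\cdot\na_xf^\eps+\Div_v(f^\eps L[f^\eps])-\na_x\Phi\cdot\na_vf^\eps
 =\frac1\eps\Div_v\big(\na_vf^\eps+(v-u^\eps)f^\eps\big)
\end{equation}
on $(0,T)\times\Om\times\R^d$, where $\Om$ is $\R^d$ or
$\T^d=(\R/\mathbb Z)^d$. Here $\Phi$ is a given potential,
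\[
 L[f]=\iint K(x,y)f(y,v')(v'-v)\,dv'dy
\]
is the Cucker-Smale operator, and
\[
 \vr^\eps=\int f^\eps\,dv,\qquad \vr^\eps u^\eps=\int vf^\eps\,dv,
\]
with $u^\eps=0$ where $\vr^\eps=0$. The right-hand side of \eqref{eq:kin}
combines noise with a local version of the Motsch-Tadmor alignment \cite{MT}.

Let $\gamma_\theta(c)=(2\pi\theta)^{-d/2}e^{-|c|^2/2\theta}$ and
$\gamma=\gamma_1$. As $\eps\to0$, one expects $f^\eps$ to approach the local
Maxwellian $M=\vr\,\gamma(v-u)$, where $(\vr,u)$ solves the Euler-flocking
system
\begin{equation}\label{eq:euler}
\begin{split}
 \vr_t+\Div(\vr u)&=0,\\
 (\vr u)_t+\Div(\vr u\otimes u)+\na\vr
 &=\int K(x,y)\vr(x)\vr(y)[u(y)-u(x)]\,dy-\vr\na\Phi .
\end{split}
\end{equation}
The error is measured by the kinetic and macroscopic relative entropies
\begin{align*}
 H(f|g)&=\iint\Big(f\log\frac fg-f+g\Big)dvdx,\\
 \E^\eps(t)&=\int\Big(\frac{\vr^\eps}2|u^\eps-u|^2
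   +\vr^\eps\log\frac{\vr^\eps}{\vr}-\vr^\eps+\vr\Big)dx\ \le\ H(f^\eps|M).
\end{align*}

Without forces, the limit goes back to Berthelin and Vasseur \cite{BV}. For
\eqref{eq:kin}, Karper, Mellet and Trivisa \cite[Theorem 3.1]{KMT} proved that
$\int_0^T\E^\eps dt\le C\sqrt\eps$ if the initial datum is a local Maxwellian
and the limit is Lipschitz. Their result has been extended to interaction
potentials \cite{CCJ} and singular kernels \cite{ChK}, and nonlinear diffusion
is treated in \cite{CaK}. To our knowledge the best rate is due to Shvydkoy and
Tan \cite{ST}. On the torus, and for a class of alignment laws that contains
the linear one, they show that $H(f^\eps|M)\le C\eps$ if this holds initially.
The corresponding error in $L^1$ is $O(\sqrt\eps)$. These results concern
well-prepared data, that is, data which are asymptotically Maxwellian.

In this paper we determine the true size of the error for \eqref{eq:kin}, and we
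drop the preparation of the data. For smooth limits we obtain
\[
 H(f^\eps|M)(t)\le C\big(\eps^2+e^{-4t/\eps}\big),\qquad
 \|f^\eps-M\|_{L^1}(t)\le C\big(\eps+e^{-2t/\eps}\big),
\]
for a class of data which may be arbitrarily far from equilibrium. The
exponential terms are absent for Maxwellian data (Theorem \ref{thm:rate}). The
powers of $\eps$ are optimal (Theorem \ref{thm:sharp}). For rough data with
polynomial tails we prove convergence at every positive time up to $T$ (Theorem
\ref{thm:rough}). All three results concern weak solutions, and none assumes a
bound on their velocity moments beyond the energy.

We use the relative entropy method of Dafermos \cite{Daf} and Yau \cite{Yau},
with a reference state that contains an initial layer and a Chapman-Enskog
correction. Such expansions are classical for strong solutions of the Boltzmann
equation \cite{Caf,Lac}. The idea of placing correctors inside a relative
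entropy is not new either. Saint-Raymond \cite{SR} treated the relaxation layer
in this way in the incompressible Euler limit of the Boltzmann equation,
assuming some control on the tails of the solution; see also \cite{LT} for
diffusive relaxation. The contribution here is a choice of correctors for which
the entropy controls every error, and an $L^1$ argument for heavy tails.

\subsection{Formal derivation of the rate}
Write $\tilde h(x)=\int K(x,y)h(y)\,dy$ and set
\begin{equation}\label{eq:S}
 c=v-u(t,x),\qquad \LL=\Delta_c-c\cdot\na_c,\qquad
 S=\tfrac12(\na u+\na u^T)+\tilde\vr\,\I .
\end{equation}
If we insert $f^\eps=Me^\varphi$ in \eqref{eq:kin} and replace
$(\vr^\eps,u^\eps)$ by $(\vr,u)$, the leading terms are
\[
 \pa_t\varphi+S:(c\otimes c-\I)\approx\frac1\eps\big(\LL\varphi+|\na_c\varphi|^2\big).
\]
For $t$ of order $\eps$, this says that $\gamma e^\varphi$ relaxes by the
Ornstein-Uhlenbeck flow. For larger $t$, the identity
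$\LL(Sc\cdot c)=-2S:(c\otimes c-\I)$ suggests
$\varphi\approx-\frac\eps2Sc\cdot c$. The stress
\begin{equation}\label{eq:Pi}
 \Pi^\eps=\int\big((v-u^\eps)\otimes(v-u^\eps)-\I\big)f^\eps\,dv
\end{equation}
should therefore be close to $-\eps\vr S$. This adds the force
$\eps\Div(\vr S)$ to \eqref{eq:euler}, and produces a relative entropy of order
$\eps^2$.

There are two obstacles to making this rigorous. Transporting the corrector
creates cubic moments, which the entropy does not control. Moreover, replacing
$u^\eps$ by $u$ creates an error with a factor $1/\eps$. We remove the first
obstacle by saturating the corrector at $|c|\sim\eps^{-1/2}$. For the second, we
show that the error is bounded by the relative entropy times a coefficient
whose time integral is bounded independently of $\eps$.

\subsection*{Organization of the paper:}
Section \ref{S2} collects the entropy inequalities and the notions of solution
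that we use. The main results are stated in Section \ref{S3} and proved in
Sections \ref{S4}--\ref{S6}. Appendix \ref{SA} justifies the computations
performed on weak solutions.

\section{Existence theory and entropy inequalities}\label{S2}

We assume throughout that $K$ and $\na\Phi$ are bounded, and we normalize the
total mass to $1$. We write $\jp v=(1+|v|^2)^{1/2}$, and $\iint$ denotes
integration over $\Om\times\R^d$.

\subsection{Entropy inequalities}
Besides the Csisz\'ar-Kullback-Pinsker inequality
$\|f-g\|_{L^1}^2\le2H(f|g)$ for probability densities, we need two standard
consequences of convex duality.

\begin{lemma}\label{lem:ent}
\textup{(i)} If $f\ge0$, $g>0$, $\xi$ is measurable and $A>0$, then
\begin{equation}\label{eq:young}
 \iint|f-g||\xi|\le A\,H(f|g)+\frac1A\iint g\,\xi^2e^{|\xi|/A}.
\end{equation}
\textup{(ii)} Let $\nu,m$ be probability densities on $\R^d$, and let $Y$ be a
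vector field with $\int Ym=0$ and $\int e^{|Y|^2/b^2}m\le2$. Then
\begin{equation}\label{eq:subg}
 \Big|\int Y\nu\Big|\le2b\Big(\int\nu\log\frac\nu m\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Young's inequality reads
\begin{equation}\label{eq:young0}
 (f-g)z\le\Big(f\log\frac fg-f+g\Big)+g(e^z-1-z),\qquad z\in\R.
\end{equation}
Choosing $z=\operatorname{sgn}(f-g)|\xi|/A$ gives (i).

For a unit vector $e$ and $z>0$ we have $\int e^{ze\cdot Y}m\le e^{z^2b^2}$. If
$zb\le1$, this follows from $e^y\le y+e^{y^2}$ and Jensen's inequality. If
$zb\ge1$, it follows from $z|Y|\le z^2b^2/4+|Y|^2/b^2$. The Gibbs variational
inequality then gives $ze\cdot\int Y\nu\le\int\nu\log(\nu/m)+z^2b^2$, and we
optimize in $z$ and $e$.
\end{proof}

\subsection{Weak solutions of the kinetic equation}
Initial data are always assumed to satisfy
\begin{equation}\label{eq:data}
 0\le f_0\in L^\infty,\qquad\iint f_0=1,\qquad(|v|^2+|\log f_0|)f_0\in L^1 .
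\end{equation}
A \emph{weak solution} is a nonnegative distributional solution $f$ of
\eqref{eq:kin} with $f(0)=f_0$ and
\[
 f\in C([0,T];L^1)\cap L^\infty_{t,x,v},\qquad
 |v|^2f\in L^\infty(0,T;L^1),\qquad \na_v\sqrt f\in L^2_{t,x,v}.
\]
Given the energy bound, the last condition says that the entropy dissipation is
finite, so this class contains the solutions of \cite[Theorem 3.1]{KMT}. Weak
solutions on $\R^d$ are constructed in \cite{KMT1}, for smooth symmetric
$K\ge0$ and a confining potential with $\Phi f_0\in L^1$; see also
\cite[Theorem 2.3]{KMT}. Our proofs do not depend on any construction.

For a weak solution $f=f^\eps$ we set
\[
 F=L[f]-\na\Phi=\widetilde{\vr^\eps u^\eps}-\tilde\vr^\eps v-\na\Phi,\qquad
 J=\frac{\na_vf}f+v-u^\eps,
\]
with $J=0$ where $f=0$. Then $\sqrt fJ\in L^2_{t,x,v}$. Integration by parts in
$v$ gives, as in \cite{MV,KMT},
\begin{equation}\label{eq:J}
 \int fJ\,dv=0,\qquad \int fJ\otimes v\,dv=\Pi^\eps .
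\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:weak}
Let $f$ be a weak solution. Let $\xi(t,x,v)$ be locally Lipschitz, with
$|\xi|+|(\pa_t+v\cdot\na_x)\xi|\le C\jp v^2$ and $|\na_v\xi|\le C\jp v$. Then
$\iint f\xi$ and $\iint f\log f$ are absolutely continuous on $[0,T]$, and
\begin{align}
 \frac d{dt}\iint f\xi
 &=\iint f\Big[(\pa_t+v\cdot\na_x)\xi+\Big(F-\frac J\eps\Big)\cdot\na_v\xi\Big],
 \label{eq:test}\\
 \frac d{dt}\iint f\log f
 &=-\frac1\eps\iint J\cdot\na_vf+d\iint\tilde\vr^\eps f,\label{eq:flogf}\\
 \|f(t)\|_{L^\infty}&\le e^{d(\eps^{-1}+\|K\|_\infty)t}\|f_0\|_{L^\infty}.
 \label{eq:max}
\end{align}
Identity \eqref{eq:test} also holds if $\xi=\xi(t,x)$ is Lipschitz and bounded
above, and $f_0\,\xi(0)\in L^1$.
\end{lemma}

\subsection{Strong solutions of the Euler-flocking system}
A \emph{strong solution} on $[0,T]$ is a continuous solution of
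\eqref{eq:euler} with $\vr>0$, $\int\vr\,dx=1$ and
\begin{equation}\label{eq:strong}
 u,\ \na u,\ \na\log\vr\in L^\infty((0,T)\times\Om).
\end{equation}
This is the regularity required in \cite[Theorem 3.1]{KMT}. We take such a
solution as given, and denote the initial values of $\vr,u,M$ by
$\vr_0,u_0,M_0$. On the torus, for smooth $K$ and $\Phi$, smooth data with
$\vr_0>0$ generate a smooth solution for a short time, by the theory of
symmetric hyperbolic systems \cite{Maj}.

A strong solution satisfies, almost everywhere,
\begin{equation}\label{eq:noncons}
\begin{split}
 (\pa_t+u\cdot\na)\log\vr&=-\Div u,\\
 (\pa_t+u\cdot\na)u&=-\na\log\vr+\widetilde{\vr u}-\tilde\vr u-\na\Phi .
\end{split}
\end{equation}
Hence $u$ and $\log\vr$ are Lipschitz in $(t,x)$, and $\vr$, having unit mass,
is bounded. Integrating the second equation in time shows that
\eqref{eq:strong} forces $\na\Phi$ to be bounded. Our assumption on $\Phi$ is
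therefore no restriction.

\section{Main results}\label{S3}

We call $\mu(x,c)\ge0$ a \emph{regular profile} if it is measurable, Lipschitz
in $x$ for each $c$, and for some constants $C_0,\theta\ge1$,
\begin{equation}\label{eq:profile}
 \int\mu\,dc=1,\qquad\int c\mu\,dc=0,\qquad
 \mu\le C_0\gamma_\theta,\qquad|\na_x\mu|^2\le C_0\,\mu\gamma_\theta .
\end{equation}
No regularity in $c$, lower bound, or closeness to $\gamma$ is required. One
example is a Gaussian whose temperature is a Lipschitz function of $x$, bounded
above and below. Another is any bounded, centered, compactly supported
probability density that does not depend on $x$.

\begin{theorem}\label{thm:rate}
Let $0\le s\le1$ and $0<\eps\le\frac12$. Assume that:
\begin{enumerate}
\item $(\vr,u)$ is a strong solution on $[0,T]$, and the matrix $S$ in
\eqref{eq:S} belongs to $C^{0,s}([0,T]\times\Om)$. For $s=0$ nothing is
required of $S$.
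\item $f^\eps$ is a weak solution of \eqref{eq:kin} with initial datum
$f_0^\eps$.
\end{enumerate}
Then
\begin{equation}\label{eq:rateA}
 \sup_{0\le t\le T}H(f^\eps|M)\le C\big(H(f_0^\eps|M_0)+\eps^{1+s}\big).
\end{equation}
Moreover, let $\mu$ be a regular profile and
$\eta=H\big(f_0^\eps\,\big|\,\vr_0\,\mu(x,v-u_0)\big)$. Then, for $0\le t\le T$,
\begin{equation}\label{eq:rateB}
 \E^\eps(t)\le C(\eta+\eps^{1+s}),\qquad
 H(f^\eps|M)(t)\le C\big(\eta+\eps^{1+s}+e^{-4t/\eps}\big).
\end{equation}
The constant depends only on $d$, on upper bounds for $T$, $\|K\|_\infty$,
$\|S\|_{C^{0,s}}$ and the norms in \eqref{eq:strong}, and, in \eqref{eq:rateB},
on $C_0$ and $\theta$.
\end{theorem}

The hypothesis on $S$ holds if $K$ is Lipschitz and $\na u\in C^{0,s}$. The
estimate of \cite{KMT} also contains the alignment dissipation of $u^\eps-u$,
which is at most $4\|K\|_\infty\E^\eps$. So for $s=1$ the bound $C\sqrt\eps$ of
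\cite[Theorem 3.1]{KMT} becomes $C\eps^2$.

To state the lower bounds, we introduce
\[
 \delta^\eps(t)=\|\vr^\eps-\vr\|_{L^1}+\|\vr^\eps u^\eps-\vr u\|_{L^1}.
\]
The Csisz\'ar-Kullback-Pinsker and Cauchy-Schwarz inequalities give
$\delta^\eps\le C\sqrt{\E^\eps}$.

\begin{theorem}\label{thm:sharp}
Consider weak solutions with initial datum $M_0$.
\begin{enumerate}
\item Let $(\vr,u)$ be a strong solution with $S$ Lipschitz. Then
\begin{equation}\label{eq:stress}
 \int_0^T\|\Pi^\eps+\eps\vr S\|_{L^1}\,dt\le C\eps^{3/2}.
\end{equation}
If $\Div(\vr S)\not\equiv0$, there is $\kappa>0$ such that, for all small
$\eps$,
\[
 \int_0^T\delta^\eps\,dt\ge\kappa\eps,\qquad\int_0^T\E^\eps\,dt\ge\kappa\eps^2 .
\]
\item Let $0\le s<1$, $\Om=\T^d$ with $d\ge2$, $K=0$ and $\Phi=0$. There are
$\kappa>0$, a sequence $\eps_n\to0$, and smooth steady solutions $(1,u_n)$, with
$u_n$ bounded in $C^{1,s}$, for which the corresponding errors satisfy
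$\sup_{[0,T]}\E^{\eps_n}\ge\kappa\eps_n^{1+s}$.
\end{enumerate}
\end{theorem}

Thus the exponent in Theorem \ref{thm:rate} cannot be raised for any $s$. In
particular, $O(\eps)$ is the best bound that depends only on the norms
\eqref{eq:strong}. The condition in (1) holds even for the flock at rest on
$\R^d$, given by $u=0$ and $\vr\propto e^{-\Phi}$, if $K\ge0$ is Lipschitz and
nonzero. Indeed, $\Div(\vr S)=\na(\vr\tilde\vr)$ in that case, and
$\vr\tilde\vr$ is integrable and nonzero.

The last result requires no regularity of the velocity profile and no Gaussian
decay.

\begin{theorem}\label{thm:rough}
Assume that:
\begin{enumerate}
\item $(\vr,u)$ is a strong solution on $[0,T]$.
\item $f^\eps$ are weak solutions with a common initial datum $f_0$, which has
density $\vr_0$ and momentum $\vr_0u_0$, and $H(f_0|M_0)<\infty$.
\item $f_0\le f_\flat+f_\sharp$ for measurable $f_\flat,f_\sharp\ge0$ such that,
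for a.e.\ $x$, $f_\flat(x,\cdot)$ is a nonincreasing function of $|v|$ and
\begin{equation}\label{eq:tail}
 \int\big(\jp v^2f_\flat(x,v)+\jp v^4f_\sharp(x,v)\big)dv<\infty .
\end{equation}
\end{enumerate}
Then, with $C$ as in \eqref{eq:rateA} for $s=0$, we have for every $\tau_*>0$
\begin{equation}\label{eq:rough}
 \limsup_{\eps\to0}\ \sup_{\eps\tau_*\le t\le T}H(f^\eps|M)
 \le Ce^{-2\tau_*}H(f_0|M_0).
\end{equation}
In particular, $H(f^\eps|M)\to0$ locally uniformly on $(0,T]$ and in $L^1(0,T)$.
\end{theorem}

\begin{remark}
Assumption (3) holds if $f_0$ has a finite fourth moment in $v$. It also holds
if $f_0\le C(x)\jp v^{-k}$ with $k>d+2$, which is the full range of power laws
of finite energy. We do not know whether it can be removed altogether. We make
no claim beyond the lifespan of the strong solution.
\end{remark}

\begin{remark}
In Theorems \ref{thm:rate} and \ref{thm:sharp}, the boundedness of $f^\eps$
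serves only to prove \eqref{eq:flogf}, and the inequality ``$\le$'', integrated
from time $0$, is enough. These theorems therefore also cover the admissible
solutions constructed on the torus in \cite{ST}, for linear alignment.
\end{remark}

\section{Proof of Theorem \ref{thm:rate}}\label{S4}

We write $f=f^\eps$, $f_0=f_0^\eps$ and $w=u^\eps-u$, and we assume
$\eta<\infty$. The functions $m,\lambda,\psi,\varphi$ below are functions of
$(t,x,c)$. Their partial derivatives are taken in these variables and then
evaluated at $c=v-u(t,x)$.

We first define the initial layer. The equation $\pa_\tau m=\Div_c(\na_cm+cm)$
generates the semigroup
\[
 P_\tau\nu(c)=\int p_\tau(c,c')\nu(c')\,dc',\qquad
 p_\tau(c,c')=\gamma_{1-e^{-2\tau}}(c-e^{-\tau}c').
\]
For a shift $\tau_1>0$, to be chosen below, set
\[
 \mu^\eps=(1-\eps^2)\mu+\eps^2\gamma_\theta,\quad \tau=\tau_1+\frac t\eps,\quad
 m=P_\tau\mu^\eps,\quad\lambda=\log\frac m\gamma,\quad\bar g=\vr\,m .
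\]
With $\Gamma_\tau=P_\tau\gamma_\theta=\gamma_{1+(\theta-1)e^{-2\tau}}$, we have
\begin{equation}\label{eq:m}
 \int m\,dc=1,\qquad\int cm\,dc=0,\qquad
 \eps^2\Gamma_\tau\le m\le C_0\Gamma_\tau\le C\gamma_\theta .
\end{equation}
Since $\mu^\eps\ge(1-\eps^2)\mu$, we have $H(f_0|\vr_0\mu^\eps)\le\eta+2\eps^2$.
As $\tau_1\to0$, $P_{\tau_1}\mu^\eps\to\mu^\eps$ almost everywhere, and
$|\log m|\le C_\eps\jp c^2$ uniformly in $\tau_1$. By dominated convergence we
can fix $\tau_1$ so that
\begin{equation}\label{eq:init}
 H(f_0|\bar g(0))\le\eta+3\eps^2 .
\end{equation}
The shift only makes $m$ smooth in $c$ up to $t=0$. The constants $C$ do not
depend on it.

Next we define the corrector. Let $\Sigma(t,x)$ be a field of symmetric matrices
with
\begin{equation}\label{eq:Sigma}
 |\Sigma|\le N,\qquad|\na_{t,x}\Sigma|\le N\Lambda,\qquad1\le\Lambda\le\eps^{-1/2},
\end{equation}
and set
\[
 \psi=-\frac\eps2\,\frac{\Sigma c\cdot c}{1+\eps|c|^2},\qquad
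 \varphi=\lambda+\psi,\qquad g=\bar ge^\psi=Me^\varphi .
\]
Theorem \ref{thm:rate} will follow from the next proposition, in which the
constant depends on $N$ in place of $\|S\|_{C^{0,s}}$.

\begin{proposition}\label{prop:main}
Let $(\vr,u)$ be a strong solution, $f$ a weak solution, $\mu$ a regular
profile, and let $\Sigma$ satisfy \eqref{eq:Sigma}. Put
$\DD=\iint f|J-\na_c\varphi|^2$. Then
\[
 \sup_{0\le t\le T}H(f|\bar g)+\frac1\eps\int_0^T\DD\,dt
 \le C\big(\eta+\eps^2\Lambda^2+\eps\|S-\Sigma\|_\infty^2\big).
\]
\end{proposition}

Let us record what $H(f|\bar g)$ controls. Where $\vr^\eps>0$, let $h(t,x)$ be
the entropy of the probability density $f(t,x,u+\cdot)/\vr^\eps$ relative to
$m$. Then
\begin{equation}\label{eq:split}
 H(f|\bar g)=\int\Big(\vr^\eps\log\frac{\vr^\eps}\vr-\vr^\eps+\vr\Big)dx
 +\int\vr^\eps h\,dx .
\end{equation}
By \eqref{eq:m}, we may apply \eqref{eq:subg} with $Y=c$ and $b=C$, and
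\eqref{eq:young} with $\xi=|c|^2$ and $A=C$. This gives
\begin{equation}\label{eq:macro}
 |w|\le C\sqrt h,\qquad\E^\eps\le CH(f|\bar g),\qquad
 \iint f|c|^2\le C\big(1+H(f|\bar g)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
If $s=0$, take $\Sigma=0$ and $\Lambda=1$. If $s>0$, extend $S$ by its values at
$t=0$ and $t=T$, and let $\Sigma$ be its mollification in $(t,x)$ at scale
$\sqrt\eps$. Then $\|S-\Sigma\|_\infty\le C\eps^{s/2}$, and \eqref{eq:Sigma}
holds with $\Lambda=\eps^{(s-1)/2}$. In both cases Proposition \ref{prop:main}
gives
\[
 H(f|\bar g)\le C(\eta+\eps^{1+s}).
\]
For $\mu=\gamma$ and $\theta=1$ we have $\bar g=M$, and this is
\eqref{eq:rateA}. For general $\mu$, the bound on $\E^\eps$ follows from
\eqref{eq:macro}.

It remains to estimate $H(f|M)=H(f|\bar g)+\iint f\lambda$. Fix $\tau_0>0$ with
$(\theta-1)e^{-2\tau_0}\le\frac12$, so that $P_{\tau_0}\mu^\eps/\gamma$ is
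bounded in $L^2(\gamma\,dc)$. The function $P_\tau\mu^\eps/\gamma-1$ is
orthogonal to affine functions and evolves by $e^{\tau\LL}$, and $\LL$ has
eigenvalue $-n$ on Hermite polynomials of degree $n$. Hence
$\int m^2/\gamma\,dc-1\le Ce^{-4\tau}$ for $\tau\ge\tau_0$. For such $\tau$,
\eqref{eq:young0} with $z=\lambda$ yields
\[
 \iint f\lambda\le H(f|\bar g)+\iint\bar g(e^\lambda-1)\le H(f|\bar g)+Ce^{-4\tau}.
\]
For $\tau\le\tau_0$ we use $\lambda\le C+|c|^2/2$ and \eqref{eq:macro} instead.
Since $\tau\ge t/\eps$, this proves \eqref{eq:rateB}.
\end{proof}

\subsection{Estimates on the correctors}
Direct differentiation gives
\begin{equation}\label{eq:psi}
\begin{gathered}
 |\psi|\le C\min\{1,\eps|c|^2\},\qquad
 |\na_{t,x}\psi|\le C\Lambda\min\{\sqrt\eps|c|,\eps|c|^2\},\\
 |\na_c\psi+\eps\Sigma c|+|c|\,|\na_c^2\psi+\eps\Sigma|
 \le C\eps|c|\min\{1,\eps|c|^2\}.
\end{gathered}
\end{equation}
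In particular, $|\na_c\psi|\le C\eps|c|$ and $C^{-1}\bar g\le g\le C\bar g$. We
also have
\[
 H(f|\bar g)=H(f|g)+\iint(f-g)\psi+\iint g(e^{-\psi}-1+\psi)\le2H(f|g)+C\eps^2,
\]
by \eqref{eq:young} with $A=1$. The same argument applies with $g$ and $\bar g$
exchanged. Therefore
\begin{equation}\label{eq:equiv}
 \HH:=H(f|g)+\eps^2\quad\text{satisfies}\quad
 C^{-1}\HH\le H(f|\bar g)+\eps^2\le C\HH .
\end{equation}

The size of the layer is measured by
\begin{equation}\label{eq:sigma}
 \sigma=(e^{2\tau}-1)^{-1/2}\ge e^{-\tau},\qquad
 \int_0^T\frac\sigma\eps\,dt\le\int_0^\infty\frac{d\tau}{\sqrt{e^{2\tau}-1}}=\frac\pi2 .
\end{equation}

\begin{lemma}\label{lem:layer}
We have $\int m\na_c\lambda\,dc=0$, and
\begin{gather}
 \int m\exp\Big(\frac{|\na_c\lambda|^2}{C\sigma^2}\Big)dc\le2,\label{eq:lc}\\
 m|\na_x\lambda|^2\le C\sigma^2\jp c^2\Gamma_\tau,\qquad
 |\na_x\lambda|\le C\frac\sigma\eps\jp c .\label{eq:lx}
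\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from $m\na_c\lambda=\na_cm+cm$. Fix $x$, and let $X_0$
and $Z$ be independent random vectors with densities $\mu^\eps(x,\cdot)$ and
$\gamma$. Then $m$ is the density of $X=e^{-\tau}X_0+(1-e^{-2\tau})^{1/2}Z$.
Differentiating the kernel gives
\[
 \na_c\lambda(X)=\mathbb E\big[X-(1-e^{-2\tau})^{-1/2}Z\,\big|\,X\big]
 =e^{-\tau}\,\mathbb E[X_0-\sigma Z\,|\,X].
\]
Thus $|\na_c\lambda(X)|\le\sigma\,\mathbb E[|X_0|+|Z|\,|\,X]$. Since
$\mu^\eps\le C_0\gamma_\theta$, Jensen's inequality gives \eqref{eq:lc}.

By \eqref{eq:profile} and the Cauchy-Schwarz inequality,
$|\na_xm|^2\le C_0m\Gamma_\tau$. This proves the first bound in \eqref{eq:lx} if
$\tau\le1$ or $|c|\ge e^\tau$. In the remaining case, write
\[
 p_\tau(c,c')=p_\tau(c,0)e^{z},\qquad
 z=\frac{e^{-\tau}c\cdot c'-e^{-2\tau}|c'|^2/2}{1-e^{-2\tau}}.
\]
Here $z\le2|c'|$ and $|z|\le2e^{-\tau}\jp c\jp{c'}^2$. Using
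$\int\na_x\mu^\eps dc'=0$ and $|\na_x\mu^\eps|\le C_0\gamma_\theta$, we find
\[
 |\na_xm|=p_\tau(c,0)\Big|\int(e^z-1)\na_x\mu^\eps\,dc'\Big|
 \le Ce^{-\tau}\jp c\,p_\tau(c,0).
\]
Jensen's inequality gives
$m\ge p_\tau(c,0)\exp(\int z\mu^\eps dc')\ge p_\tau(c,0)/C$. Hence
$|\na_x\lambda|\le Ce^{-\tau}\jp c$, and the first bound follows from
$m\le C_0\Gamma_\tau$. The second bound follows from the first, since
$m\ge\eps^2\Gamma_\tau$.
\end{proof}

\subsection{The relative entropy identity}
The errors in the nonlocal force are expressed by
$\alpha=\tilde\vr^\eps-\tilde\vr$ and
\[
 \beta(t,x)=\int K(x,y)\big[\vr^\eps w(y)+(\vr^\eps-\vr)(y)(u(y)-u(x))\big]dy .
\]
We also set $W=\na\log\vr-(c\cdot\na)u-\tilde\vr^\eps c$, so that
$|W|\le C\jp c$, and
\begin{align*}
 r_1&=\frac2\eps\na_c\lambda\cdot\na_c\psi-v\cdot\na_x\lambda-W\cdot\na_c\lambda,\\
 r_2&=\frac1\eps\LL\psi-\Sigma:(c\otimes c-\I)+\frac1\eps|\na_c\psi|^2
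   -\pa_t\psi-v\cdot\na_x\psi-W\cdot\na_c\psi .
\end{align*}

\begin{proposition}\label{prop:id}
The function $\HH$ is absolutely continuous, and
\[
 \frac{d\HH}{dt}+\frac1\eps\DD=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
 I_1&=\frac1\eps\iint f\,w\cdot\na_c\varphi,\qquad\qquad
 I_2=\iint(f-g)(r_1+r_2),\\
 I_3&=-\iint(f-g)(S-\Sigma):(c\otimes c-\I),\\
 I_4&=\iint f\beta\cdot(c-\na_c\varphi)-\iint(f-g)\,\alpha\,(|c|^2-d).
\end{align*}
\end{proposition}

\begin{proof}
Differentiating $p_\tau$ and using \eqref{eq:m}, we get
$|\na_c^km|\le C_{\eps,\tau_1}\jp c^km$ for $k=1,2$. Together with the equation
for $m$, \eqref{eq:psi} and \eqref{eq:lx}, this shows that $\log m+\psi$ is
admissible in \eqref{eq:test}. So is $\log\vr$, because \eqref{eq:data} and
\eqref{eq:init} imply $f_0\log\vr_0\in L^1$. We may therefore take $\xi=\log g$.

Let $\TT=\pa_t+v\cdot\na_x+(F-\beta)\cdot\na_v$, acting in the variables
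$(t,x,v)$. We have $\na_v\log g=\na_c\varphi-c$ and $\na_vf=f(J+w-c)$.
Subtracting \eqref{eq:test} from \eqref{eq:flogf} and using $\int fJ\,dv=0$, we
obtain
\begin{align*}
 \frac d{dt}\iint f\log\frac fg={}&-\frac1\eps\iint fJ\cdot(J-\na_c\varphi)\\
 &-\iint f(\TT\log g-d\tilde\vr^\eps)+\iint f\beta\cdot(c-\na_c\varphi).
\end{align*}
Completing the square and integrating by parts in $v$,
\begin{align*}
 -\iint fJ\cdot(J-\na_c\varphi)
 &=-\DD+\iint f\big(|\na_c\varphi|^2-J\cdot\na_c\varphi\big)\\
 &=-\DD+\iint f\big(|\na_c\varphi|^2+\LL\varphi+w\cdot\na_c\varphi\big).
\end{align*}
Put $r=\eps^{-1}(\LL\varphi+|\na_c\varphi|^2)-\TT\log g+d\tilde\vr^\eps$. Since
$\Div_vF=-d\tilde\vr^\eps$,
\[
 gr=\frac1\eps\Div_v(g\na_c\varphi)-\pa_tg-\Div_x(vg)-\Div_v((F-\beta)g),
\]
and so $\frac d{dt}\iint g=-\iint gr$. As the mass of $f$ is conserved, we
arrive at
\[
 \frac{d\HH}{dt}+\frac1\eps\DD=I_1+\iint(f-g)r+\iint f\beta\cdot(c-\na_c\varphi).
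\]

It remains to compute $r$. By \eqref{eq:noncons}, $\TT c=W$ and
$\TT\log\vr=c\cdot\na\log\vr-\Div u$. Hence
\[
 \TT\log g-d\tilde\vr^\eps=(S+\alpha\I):(c\otimes c-\I)
 +\pa_t\varphi+v\cdot\na_x\varphi+W\cdot\na_c\varphi .
\]
The equation for $m$ reads $\eps\pa_t\lambda=\LL\lambda+|\na_c\lambda|^2$.
Therefore
\[
 r=r_1+r_2-(S-\Sigma):(c\otimes c-\I)-\alpha(|c|^2-d).\qedhere
\]
\end{proof}

We estimate the four terms in turn. Every factor $1/\eps$ in front of $\HH$ will
come with a factor $\sigma$, and is then harmless by \eqref{eq:sigma}.

\subsection{(1) The local alignment term}

\begin{lemma}\label{lem:1}
We have $|I_1|\le C(1+\sigma/\eps)\HH$.
\end{lemma}

\begin{proof}
By \eqref{eq:m} and \eqref{eq:psi},
\[
 \Big|\int m\na_c\psi\,dc\Big|=\Big|\int m(\na_c\psi+\eps\Sigma c)\,dc\Big|\le C\eps^2 .
\]
Apply \eqref{eq:subg} to $Y=\na_c\lambda$ with $b=C\sigma$, and to
$Y=\na_c\psi-\int m\na_c\psi\,dc$ with $b=C\eps$. This gives
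\begin{equation}\label{eq:flux}
 \Big|\int f\na_c\varphi\,dv\Big|\le C\vr^\eps\big((\sigma+\eps)\sqrt h+\eps^2\big).
\end{equation}
Since $|w|\le C\sqrt h$, we get
$|I_1|\le C\int\vr^\eps\big((1+\sigma/\eps)h+\eps^2\big)dx$. We conclude with
\eqref{eq:split} and \eqref{eq:equiv}.
\end{proof}

\subsection{(2) The consistency error}
Set
\[
 \xi_1=\jp c\big(|\na_c\lambda|+|\na_x\lambda|\big),\qquad
 \xi_2=\min\{\jp c^2,\eps\Lambda\jp c^4\}.
\]

\begin{lemma}\label{lem:2}
We have
\[
 |I_2|\le C\iint|f-g|(\xi_1+\xi_2)\le C(1+\sigma/\eps)\HH+C\eps^2\Lambda^2 .
\]
\end{lemma}

\begin{proof}
Since $|\na_c\psi|\le C\eps|c|$, we have $|r_1|\le C\xi_1$. By \eqref{eq:psi},
\[
 \Big|\frac1\eps\LL\psi-\Sigma:(c\otimes c-\I)\Big|\le C\jp c^2\min\{1,\eps|c|^2\},
\]
and $|\pa_t\psi|+|v\cdot\na_x\psi|\le C\xi_2$ because $\Lambda\sqrt\eps\le1$.
The other two terms of $r_2$ are $O(\eps\jp c^2)$. Hence $|r_2|\le C\xi_2$,
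which proves the first inequality.

Since $g\le C\vr\gamma_\theta$, \eqref{eq:young} with $A=4\theta$ gives
$\iint|f-g|\xi_2\le C\HH+C\eps^2\Lambda^2$.

Now let $\xi$ be $\jp c|\na_c\lambda|$ or $\jp c|\na_x\lambda|$, and let
$A=C_1\sigma/\eps$. We claim that, for $C_1$ large enough,
\[
 \int m\,\xi^2e^{\xi/A}\,dc\le C\sigma^2 .
\]
In the first case $\xi/\sigma\le\jp c^2+|\na_c\lambda|^2/\sigma^2$. By
\eqref{eq:m}, \eqref{eq:lc} and the Cauchy-Schwarz inequality,
$\int me^{\xi/(C\sigma)}dc\le C$, which implies the claim. In the second case
\eqref{eq:lx} gives $\xi/A\le\jp c^2/(4\theta)$ and
$m\xi^2\le C\sigma^2\jp c^4\gamma_\theta$, and the claim follows again. Then
\eqref{eq:young} yields
\[
 \iint|f-g|\xi_1\le C\frac\sigma\eps H(f|g)+C\eps\sigma\le C\frac\sigma\eps\HH .\qedhere
\]
\end{proof}

\subsection{(3) The rough part of the strain}

\begin{lemma}\label{lem:3}
We have
\[
 |I_3|\le\frac\DD{2\eps}+C(1+\sigma/\eps)\HH+C\eps^2\Lambda^2
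 +C\eps\|S-\Sigma\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $\int f(c\otimes c-\I)dv=\vr^\eps w\otimes w+\int fJ\otimes c\,dv$.
Integration by parts gives $\int g(c\otimes c-\I)dv=\int g\na_c\varphi\otimes c\,dv$.
Hence
\begin{align*}
 \int(f-g)(c\otimes c-\I)\,dv={}&\vr^\eps w\otimes w
 +\int f(J-\na_c\varphi)\otimes c\,dv\\
 &+\int(f-g)\na_c\varphi\otimes c\,dv .
\end{align*}
Recall that $|S-\Sigma|\le C$. The first term contributes at most $C\HH$, by
\eqref{eq:macro}. The third is covered by Lemma \ref{lem:2}, since
$|\na_c\varphi||c|\le C(\xi_1+\xi_2)$. The second contributes at most
\[
 \frac\DD{2\eps}+\frac\eps2\|S-\Sigma\|_\infty^2\iint f|c|^2
 \le\frac\DD{2\eps}+C\eps\|S-\Sigma\|_\infty^2+C\HH .\qedhere
\]
\end{proof}

\subsection{(4) The Cucker-Smale term}

\begin{lemma}\label{lem:4}
We have $|I_4|\le C(1+\sigma)\HH$.
\end{lemma}

\begin{proof}
By \eqref{eq:macro} and the Csisz\'ar-Kullback-Pinsker inequality,
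\[
 \|\alpha\|_\infty+\|\beta\|_\infty
 \le C\big(\|\vr^\eps-\vr\|_{L^1}+\|\vr^\eps w\|_{L^1}\big)\le C\sqrt\HH .
\]
Since $\int fc\,dv=\vr^\eps w$, this and \eqref{eq:flux} bound the first integral
in $I_4$ by $C(1+\sigma)\HH$. We also have $|\alpha|\le2\|K\|_\infty$. So
\eqref{eq:young}, with $\xi=\alpha(|c|^2-d)$ and $A=C$, bounds the second
integral by $C\HH+C\|\alpha\|_\infty^2\le C\HH$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Proposition \ref{prop:id} and Lemmas \ref{lem:1}--\ref{lem:4} give
\[
 \frac{d\HH}{dt}+\frac\DD{2\eps}
 \le C\Big(1+\frac\sigma\eps\Big)\HH+C\eps^2\Lambda^2+C\eps\|S-\Sigma\|_\infty^2 .
\]
By \eqref{eq:init} and \eqref{eq:equiv}, $\HH(0)\le C(\eta+\eps^2)$. The result
follows from Gronwall's lemma, \eqref{eq:sigma} and \eqref{eq:equiv}.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{S5}

We apply Proposition \ref{prop:main} with $\mu=\gamma$, $\theta=1$, $\eta=0$ and
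$\Sigma=S$, keeping track of the parameter $\Lambda$ in \eqref{eq:Sigma}. Then
$\lambda=0$, and
\begin{equation}\label{eq:up}
 \sup_{[0,T]}H(f|M)\le C\eps^2\Lambda^2,\qquad
 \int_0^T\!\!\iint f|J-\na_c\psi|^2\le C\eps^3\Lambda^2 .
\end{equation}
By \eqref{eq:J},
\begin{align*}
 \Pi^\eps+\eps\vr S={}&\int f(J-\na_c\psi)\otimes c\,dv
 +\int(f-M)\na_c\psi\otimes c\,dv\\
 &+\int M(\na_c\psi+\eps Sc)\otimes c\,dv .
\end{align*}
We estimate the three terms in $L^1_{t,x}$. The first is $O(\eps^{3/2}\Lambda)$,
by \eqref{eq:up} and \eqref{eq:macro}. The second is $O(\eps^2\Lambda)$, by
\eqref{eq:young} with $\xi=|c|^2$ and $A=4/(\eps\Lambda)$. The third is
$O(\eps^2)$, by \eqref{eq:psi}. Since $\eps^2\Lambda^2\le\eps^{3/2}\Lambda$, we
obtain
\begin{equation}\label{eq:stressL}
 \int_0^T\Big(\|\Pi^\eps+\eps\vr S\|_{L^1}+\int\vr^\eps|w|^2dx\Big)dt
 \le C\eps^{3/2}\Lambda .
\end{equation}

Let $\hat\vr=\vr^\eps-\vr$ and $q=\vr^\eps u^\eps-\vr u$. Subtracting the
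momentum equation in \eqref{eq:euler} from the first moment of \eqref{eq:kin},
we find
\begin{equation}\label{eq:diff}
 q_t+\Div\big(u\otimes q+q\otimes u+\hat\vr(\I-u\otimes u)\big)-R
 =-\Div(\Pi^\eps+\vr^\eps w\otimes w).
\end{equation}
Here $R=\vr^\eps\tilde q+\hat\vr\,\widetilde{\vr u}-\tilde\vr^\eps q-\alpha\vr u
-\hat\vr\na\Phi$ satisfies $\|R\|_{L^1}\le C\delta^\eps$.

\subsection{Proof of (1)}
Here we take $\Lambda=1$, so \eqref{eq:stressL} gives \eqref{eq:stress}. If
$\Div(\vr S)\not\equiv0$, choose a vector field
$\zeta\in C_c^\infty((0,T)\times\Om)$ with $\int_0^T\!\int\vr S:\na\zeta=1$.
Testing \eqref{eq:diff} with $\zeta$ and using \eqref{eq:stressL}, we get
\[
 \eps\le C\int_0^T\delta^\eps\,dt+C\eps^{3/2}.
\]
This gives the first lower bound. The second follows from
$\delta^\eps\le C\sqrt{\E^\eps}$ and the Cauchy-Schwarz inequality.\qed

\subsection{Proof of (2)}
Let $\ell=1/(2\pi n)$, and let $a\in(0,1]$ be a constant to be chosen. Set
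\[
 \vr=1,\qquad u=\ell^{1+s}\sin(x_1/\ell)\,e_2,\qquad
 \eps=a\ell^2,\qquad\Lambda=\ell^{s-1}.
\]
These shear flows solve \eqref{eq:euler} and are bounded in $C^{1,s}$. We have
$S_{12}=\frac12\ell^s\cos(x_1/\ell)$, and $\Sigma=S$ satisfies \eqref{eq:Sigma}
with $N$ independent of $n$ and $a$. The constant in \eqref{eq:stressL} is
therefore independent of $n$ and $a$. Testing \eqref{eq:diff} with
$\sin(x_1/\ell)e_2$ gives
\[
 \int q_2(T)\sin\frac{x_1}\ell\,dx
 =\frac1\ell\int_0^T\!\!\int\big(\Pi^\eps_{12}+\vr^\eps w_1w_2+u_2q_1\big)
 \cos\frac{x_1}\ell\,dxdt .
\]
The part $-\eps S_{12}$ of $\Pi_{12}^\eps$ contributes $-T\eps\Lambda/4$. Using
\eqref{eq:stressL} and $|u_2|\le\ell$, we deduce
\[
 (1+T)\sup_{[0,T]}\delta^\eps\ge\frac T4\eps\Lambda-\frac C\ell\eps^{3/2}\Lambda
 =\Big(\frac T4-C\sqrt a\Big)\eps\Lambda .
\]
Fix $a$ with $C\sqrt a\le T/8$. Since $\eps\Lambda=a^{(1-s)/2}\eps^{(1+s)/2}$
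and $\delta^\eps\le C\sqrt{\E^\eps}$, the claim follows.\qed

\section{Proof of Theorem \ref{thm:rough}}\label{S6}

For polynomial tails, \eqref{eq:subg} is no longer available, and we cross the
initial layer with an $L^1$ estimate. Fix $\tau_*>0$. In this section
$f(\tau)=f^\eps(\eps\tau)$ for $0\le\tau\le\tau_*$, and constants may depend on
$f_0$ and $\tau_*$. The equation becomes
\begin{equation}\label{eq:fast}
 \pa_\tau f+\eps v\cdot\na_xf=\Div_v\big(\na_vf+(v-u^\eps-\eps F)f\big).
\end{equation}
We compare $f$ with solutions $G(\tau,v)$ of
\begin{equation}\label{eq:hom}
 \pa_\tau G=\Div_v\big(\na_vG+(v-\bar u)G\big),\qquad\bar u\in\R^d,
\end{equation}
given by $P_\tau$ in the variable $v-\bar u$. Let $\bar f(\tau,x,\cdot)$ be the
solution with $\bar u=u_0(x)$ and initial datum $f_0(x,\cdot)$.

\begin{proposition}\label{prop:layer}
Under the assumptions of Theorem \ref{thm:rough},
$f(\tau_*)\to\bar f(\tau_*)$ in $L^1(\Om\times\R^d)$ as $\eps\to0$.
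\end{proposition}

We begin with some uniform bounds. By \eqref{eq:rateA}, $H(f^\eps|M)\le C$ on
$[0,T]$. With \eqref{eq:young} and \eqref{eq:max}, this gives on $[0,\tau_*]$
\begin{equation}\label{eq:unif}
 \iint\jp v^2f\le C,\qquad|F|\le C\jp v,\qquad f\le C,\qquad
 \|\vr^\eps\|_{L^{1+2/d}}\le C .
\end{equation}
The last bound follows by optimizing $R$ in
$\vr^\eps\le CR^d+R^{-2}\int|v|^2f\,dv$.

Next, take the convex function $\xi=(|v|-R)_+^2$ in \eqref{eq:test}. We have
$\Delta\xi\le2d\,\mathbf 1_{|v|>R}$ and
\[
 \int f(v-u^\eps)\cdot\na\xi\,dv
 =\int f(v-u^\eps)\cdot\big(\na\xi(v)-\na\xi(u^\eps)\big)dv\ge0 .
\]
Hence $\frac d{d\tau}\iint f\xi\le C(R^{-2}+\eps)$, and so
\begin{equation}\label{eq:tight}
 \lim_{R\to\infty}\ \limsup_{\eps\to0}\ \sup_{\tau\le\tau_*}
 \iint_{|v|>R}\jp v^2f=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
At time $t=\eps\tau_*$,
\[
 H(f^\eps|M)=\iint f\log f+\frac12\iint f|v-u|^2-\iint f\log\vr+\frac d2\log2\pi .
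\]
By Proposition \ref{prop:layer} and Fatou's lemma, applied to $f\log(C/f)\ge0$,
the upper limit of the first term is at most $\iint\bar f\log\bar f$. By
\eqref{eq:tight}, the second term converges to $\frac12\iint\bar f|v-u_0|^2$. By
\eqref{eq:test}, $\iint f\log\vr=\int\vr_0\log\vr_0\,dx+O(\eps)$. Therefore
\[
 \limsup_{\eps\to0}H(f^\eps|M)(\eps\tau_*)\le H(\bar f(\tau_*)|M_0)
 \le e^{-2\tau_*}H(f_0|M_0).
\]
The last step uses that $P_\tau$ contracts the entropy of a probability density
relative to $\gamma$ by the factor $e^{-2\tau}$, which is equivalent to the
logarithmic Sobolev inequality of Gross \cite{Gro}.

By Lemma \ref{lem:weak}, $f^\eps(\eps\tau_*)$ satisfies \eqref{eq:data}. We may
thus apply \eqref{eq:rateA} with $s=0$ on $[\eps\tau_*,T]$, which gives
\eqref{eq:rough}. The final assertion follows because $\tau_*$ is arbitrary and
$H(f^\eps|M)$ is bounded on $[0,T]$.
\end{proof}

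\subsection{Comparison with homogeneous solutions}
In the spirit of Kru\v zkov \cite{Kru}, we compare $f$ with solutions that do
not depend on $x$. The basic tool is an inequality of Kato type, proved in the
appendix.

\begin{lemma}\label{lem:kato}
Let $G$ solve \eqref{eq:hom} with a nonzero datum $0\le G(0)\in L^1(\R^d)$. Put
$z=f-G$ and $V=u^\eps-\bar u+\eps F$. For
$0\le\Theta\in C_c^\infty(\Om\times\R^d)$ we have, in the sense of
distributions on $(0,\tau_*)$,
\begin{align*}
 \frac d{d\tau}\iint\Theta z_+\le{}&
 \iint z_+\big[\eps v\cdot\na_x\Theta+\Delta_v\Theta+(V-v+\bar u)\cdot\na_v\Theta\big]\\
 &-\iint_{\{z>0\}}\Theta\,\Div_v(GV).
\end{align*}
\end{lemma}

We discard the null set of points $y$ at which $f_0(y,\cdot)$ violates the
assumptions of Theorem \ref{thm:rough} or the bound by $\|f_0\|_\infty$. Let
$\Om_j$ be the set of remaining points with $|y|\le j$ at which the integral
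\eqref{eq:tail} is at most $j$. We write $\|\nu\|_*=\int\jp v^2|\nu|\,dv$.

\begin{lemma}\label{lem:L1}
For each $j$ there is $C_j$ such that, for all $y\in\Om_j$ and all bounded
measurable sets $A\subset\Om$,
\[
 \limsup_{\eps\to0}\int_A\|f(\tau_*,x)-\bar f(\tau_*,y)\|_{L^1_v}\,dx
 \le C_j\int_A\|f_0(x)-f_0(y)\|_*\,dx .
\]
\end{lemma}

\begin{proof}
Constants may depend on $j$, but not on $y$. Let $\bar u=u_0(y)$ and
$\bar\vr=\vr_0(y)$, so that $|\bar u|\le C$ and $C^{-1}\le\bar\vr\le C$.

\emph{Step 1: two comparison functions.} Let $a_0=\|f_0\|_\infty$, and for
$i\ge1$ let $a_i$ be the value of $f_\flat(y,\cdot)$ at $|v|=2^{i-1}$. Define
\[
 Q(v)=2^{(d+3)/2}\sum_{i\ge0}a_i\jp{2^{-i}v}^{-d-3}.
\]
The $i$-th term is at least $a_i$ for $|v|\le2^i$, and its logarithmic gradient
is at most $(d+3)/\jp v$. By the monotonicity of $f_\flat$,
\[
 f_0(y,\cdot)\le Q+f_\sharp(y,\cdot),\qquad|\na Q|\le\frac{CQ}{\jp v},\qquad
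 \|Q\|_*\le C\sum_ia_i2^{i(d+2)}\le C .
\]
Let $G_1$ and $G_2$ solve \eqref{eq:hom} with data $f_0(y,\cdot)$ and
$Q+f_\sharp(y,\cdot)$. We claim that, for $k=1,2$ and $0<\tau\le\tau_*$,
\begin{equation}\label{eq:G}
 \|G_k\|_*\le C,\qquad\int\jp v^{2k}\frac{|\na G_k|^2}{G_k}\,dv\le\frac C\tau .
\end{equation}
The first bound is clear from the formula for $p_\tau$. For $\nu\ge0$, the
Cauchy-Schwarz inequality and the identity $\na P_\tau\nu=e^\tau P_\tau\na\nu$
give
\[
 \frac{|\na P_\tau\nu|^2}{P_\tau\nu}\le\int\frac{|\na_cp_\tau|^2}{p_\tau}\,\nu\,dc',
 \qquad
 \frac{|\na P_\tau\nu|^2}{P_\tau\nu}\le e^{2\tau}P_\tau\Big(\frac{|\na\nu|^2}\nu\Big).
\]
The first inequality bounds the weighted integral in \eqref{eq:G} by
$C\tau^{-1}\int\jp v^{2k}\nu$. We use it for $f_0(y,\cdot)$ with $k=1$, and for
$f_\sharp(y,\cdot)$ with $k=2$. For $Q$, with $k=2$, the second inequality gives
the bound $C\|Q\|_*$. Since $|\na G|^2/G$ is subadditive in $G$, \eqref{eq:G}
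follows.

\emph{Step 2: control of the mean velocity.} Set $U=u^\eps-\bar u$ and
\[
 n(\tau,x)=\int\big(\jp v|f-G_1|+\jp v^2(f-G_2)_+\big)dv .
\]
We claim that
\begin{equation}\label{eq:U}
 \vr^\eps|U|\le Cn,\qquad\sqrt{\vr^\eps}\,|U|\le C\min\{n,\sqrt n\}.
\end{equation}
The first bound follows from $\vr^\eps U=\int(v-\bar u)(f-G_1)dv$. If
$n\le\bar\vr/2$, then $\vr^\eps\ge\bar\vr/2$, and the first bound implies the
second. If $n\ge\bar\vr/2$, then
\[
 \vr^\eps|U|^2\le\int|v-\bar u|^2f\,dv\le C(n+\|G_2\|_*)\le Cn\le Cn^2 .
\]
This proves \eqref{eq:U}. Note that $U$ itself need not be bounded by $n$ near
vacuum.

\emph{Step 3: the Gronwall inequality.} Let $0\le\omega\in C_c^\infty(\Om)$. Let
$\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ on the unit ball, and let $R\ge1$. For
$k=1,2$, apply Lemma \ref{lem:kato} to $z=f-G_k$, with
$\Theta_k=\omega(x)\jp v^k\chi(v/R)$. Uniformly in $R$,
\[
 |\Delta_v\Theta_k|+\jp v|\na_v\Theta_k|\le C\omega\jp v^k .
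\]
By \eqref{eq:unif} and \eqref{eq:G}, the terms with a factor $\eps$ are at most
$C_{R,\omega}\,\eps\tau^{-1/2}$. The other terms are at most
\[
 C\int\omega\Big[\int\jp v^kz_+\,dv+|U|\int\jp v^{k-1}z_+\,dv
 +|U|\int_{\{f>G_k\}}\jp v^k|\na G_k|\,dv\Big]dx .
\]
The first term in the bracket is at most $n$. Since $z_+\le f$, the second is at
most $\vr^\eps|U|$ if $k=1$, and at most $|U|\sqrt{\vr^\eps n}$ if $k=2$. Both
are bounded by $Cn$, by \eqref{eq:U}. The third is at most
\[
 |U|\Big(\int_{\{f>G_k\}}G_k\,dv\Big)^{1/2}
 \Big(\int\jp v^{2k}\frac{|\na G_k|^2}{G_k}\,dv\Big)^{1/2}
 \le\frac{C\sqrt{\vr^\eps}\,|U|}{\sqrt\tau}\le\frac{Cn}{\sqrt\tau}.
\]
Testing the difference of \eqref{eq:fast} and \eqref{eq:hom} with $\Theta_1$,
and using $\vr^\eps|U|\le Cn$, we also have
\[
 \Big|\frac d{d\tau}\iint\Theta_1(f-G_1)\Big|\le C\int\omega n\,dx+C_{R,\omega}\,\eps .
\]
We combine these estimates by means of $|z|=2z_+-z$ and integrate in time,
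recalling that $f$ and $G_k$ are continuous in $L^1$ up to $\tau=0$. The bounded
function $\mathcal N(\tau)=\int\omega n\,dx$ then satisfies
\[
 \mathcal N(\tau)\le\mathcal N(0)
 +C\int_0^\tau\frac{\mathcal N(\tau')}{\sqrt{\tau'}}\,d\tau'
 +C_{R,\omega}\,\eps
 +C_\omega\Big(\frac1R+\sup_{[0,\tau_*]}\iint_{|v|>R}\jp v^2f\Big),
\]
where $C$ does not depend on $R$ or $\omega$. We apply Gronwall's lemma, and let
$\eps\to0$ and then $R\to\infty$. By \eqref{eq:tight}, and since
$G_2(0)\ge f_0(y,\cdot)$,
\[
 \limsup_{\eps\to0}\mathcal N(\tau_*)\le C\mathcal N(0)
 \le C\int\omega(x)\|f_0(x)-f_0(y)\|_*\,dx .
\]
Finally, we approximate $\mathbf 1_A$ almost everywhere by functions
$0\le\omega\le1$ supported in a fixed compact set. The resulting error tends to
zero uniformly in $\eps$, by the bound on $\vr^\eps$ in \eqref{eq:unif}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:layer}}
Fix $j$ and $a>0$. Since $L^1(\jp v^2dv)$ is separable, $\Om_j$ is a countable
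disjoint union of measurable sets $A_i$, with points $y_i\in\Om_j$ such that
$\|f_0(x)-f_0(y_i)\|_*\le a$ on $A_i$. In particular,
$|u_0(x)-u_0(y_i)|\le C_ja$ on $A_i$.

The flow of \eqref{eq:hom} is a contraction in $L^1$. Replacing $\bar u$ by
$\bar u'$ translates its Gaussian kernel by $(1-e^{-\tau})(\bar u'-\bar u)$.
Hence $\|\bar f(\tau_*,x)-\bar f(\tau_*,y_i)\|_{L^1_v}\le C_ja$ on $A_i$, and
Lemma \ref{lem:L1} gives
\[
 \limsup_{\eps\to0}\int_{A_i}\|f(\tau_*,x)-\bar f(\tau_*,x)\|_{L^1_v}\,dx\le C_ja|A_i| .
\]
We may sum over $i$, because $\Om_j$ has finite measure and $\vr^\eps$ is
uniformly integrable. Letting $a\to0$, we obtain convergence in
$L^1(\Om_j\times\R^d)$. The sets $\Om_j$ increase to $\Om$ up to a null set, and
$f$ and $\bar f$ both have unit mass. The convergence therefore holds in
$L^1(\Om\times\R^d)$.\qed

\appendix

\section{The chain rule for weak solutions}\label{SA}

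We prove Lemmas \ref{lem:weak} and \ref{lem:kato}. Both rest on a standard
regularization argument of DiPerna-Lions type \cite{DL}.

\begin{lemma}\label{lem:chain}
Let $a$ be a constant. Suppose that $z\in L^\infty_{loc}$, that $\na_vz$ and $B$
belong to $L^2_{loc}$, and that $(\pa_t+av\cdot\na_x)z=\Div_vB$. Then, for
$b\in C^2(\R)$,
\[
 (\pa_t+av\cdot\na_x)b(z)=\Div_v(b'(z)B)-b''(z)\na_vz\cdot B
\]
in the sense of distributions.
\end{lemma}

\begin{proof}
Mollify at scale $\ell$ in $(t,x)$ and at scale $\ell^2$ in $v$. The commutator
with $v\cdot\na_x$ is the convolution of $z$ with a kernel of $L^1$ norm
$O(\ell)$, so it tends to zero locally uniformly. Apply the classical chain rule
to the mollified equation. We can pass to the limit because the mollifications
of $\na_vz$ and $B$ converge in $L^2_{loc}$, while those of $z$ are locally
bounded and converge almost everywhere along a subsequence.
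\end{proof}

\subsection{Proof of Lemma \ref{lem:weak}}
Equation \eqref{eq:kin} reads $(\pa_t+v\cdot\na_x)f=\Div_vB$, with
$B=f(J/\eps-F)$. By the definition of a weak solution, $B$ and $\na_vf$ belong
to $L^2$, while $\jp vB$ and $\na_vf\cdot(J/\eps-F)$ belong to $L^1$.

For compactly supported Lipschitz $\xi$, \eqref{eq:test} follows by mollifying
$\xi$. In general, we multiply $\xi$ by cutoffs $\chi(x/R')\chi(v/R)$ and let
first $R'\to\infty$, then $R\to\infty$. The error from the second cutoff is at
most $C\int_0^T\!\iint_{|v|>R}\jp v|B|$, which tends to zero. For the last
assertion of the lemma, we apply \eqref{eq:test} to $\max\{\xi,-k\}$ and let
$k\to\infty$, using monotone convergence on the left and dominated convergence
on the right.

If $b(0)=0$, Lemma \ref{lem:chain} and the same cutoffs give
\[
 \iint b(f(t))-\iint b(f_0)
 =-\int_0^t\!\!\iint fb''(f)\,\na_vf\cdot\Big(\frac J\eps-F\Big).
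\]
Take $b(f)=f\log(f+\ell)$ for $f\ge0$, and let $\ell\downarrow0$. The left-hand
side converges by monotone convergence. On the right, $0\le fb''(f)\le1$, and
$fb''(f)\to1$ where $f>0$. Since
$\int\na_vf\cdot F\,dv=d\tilde\vr^\eps\vr^\eps$, we obtain \eqref{eq:flogf}.

Taking $b(f)=f^p$ with $p\ge2$, and integrating by parts in $v$ at fixed
$(t,x)$, we find
\[
 \frac d{dt}\iint f^p\le(p-1)\,d\,(\eps^{-1}+\|K\|_\infty)\iint f^p .
\]
Gronwall's lemma and the limit $p\to\infty$ give \eqref{eq:max}.\qed

\subsection{Proof of Lemma \ref{lem:kato}}
For $\tau>0$ the function $G$ is smooth and positive, and
$(\pa_\tau+\eps v\cdot\na_x)z=\Div_vB$ with
\[
 B=\na_vz+(v-\bar u)z-Vf=\na_vz+(v-\bar u-V)z-GV .
\]
The first expression shows that $B\in L^2_{loc}$. On $\{z>0\}$ we have $f>G$, so
$f$ is locally bounded below there. Since $\sqrt fV\in L^2$, it follows that
$V\mathbf 1_{\{z>0\}}\in L^2_{loc}$.

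Apply Lemma \ref{lem:chain} with a convex function $b$ such that $b=0$ on
$(-\infty,0]$, $b'=1$ on $[\ell,\infty)$ and $b''\le2/\ell$. This gives
\[
 \frac d{d\tau}\iint\Theta b(z)
 =\iint\big[\eps b(z)v\cdot\na_x\Theta-b'(z)B\cdot\na_v\Theta
 -\Theta b''(z)\na_vz\cdot B\big].
\]
We insert the second expression for $B$. The term $-\Theta b''(z)|\na_vz|^2$ is
nonpositive. The term containing $zb''(z)$ tends to zero with $\ell$ by
dominated convergence, because $|zb''(z)|\le2\cdot\mathbf 1_{\{0<z<\ell\}}$.
After an integration by parts in $v$ at fixed $(\tau,x)$, the two terms
containing $GV$ add up to
\[
 \iint GV\cdot\na_v\big(\Theta b'(z)\big)=-\iint\Theta b'(z)\Div_v(GV).
\]
Finally, $-\iint b'(z)\na_vz\cdot\na_v\Theta=\iint b(z)\Delta_v\Theta$. Letting
$\ell\to0$ proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{BV} F. Berthelin and A. Vasseur, From kinetic equations to
multidimensional isentropic gas dynamics before shocks, \emph{SIAM J. Math.
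Anal.} 36 (2005), 1807--1835.

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann
equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.

\bibitem{CCJ} J. A. Carrillo, Y.-P. Choi and J. Jung, Quantifying the
hydrodynamic limit of Vlasov-type equations with alignment and nonlocal forces,
\emph{Math. Models Methods Appl. Sci.} 31 (2021); arXiv:2007.04613.

\bibitem{CaK} J. A. Carrillo and D. Koo, Hydrodynamic limit from nonlinear
Fokker-Planck to barotropic Euler equations, arXiv:2606.28936 (2026).

\bibitem{ChK} Y.-P. Choi and J. Kim, Rigorous derivation of the Euler-alignment
model with singular communication weights from a kinetic Fokker-Planck-alignment
model, \emph{Math. Models Methods Appl. Sci.} 33 (2023).

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE
Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability,
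\emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Gro} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.}
97 (1975), 1061--1083.

\bibitem{KMT1} T. K. Karper, A. Mellet and K. Trivisa, Existence of weak
solutions to kinetic flocking models, \emph{SIAM J. Math. Anal.} 45 (2013),
215--243.

\bibitem{KMT} T. K. Karper, A. Mellet and K. Trivisa, Hydrodynamic limit of the
kinetic Cucker-Smale flocking model, \emph{Math. Models Methods Appl. Sci.} 25
(2015), 131--163.

\bibitem{Kru} S. N. Kru\v zkov, First order quasilinear equations in several
independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Lac} M. Lachowicz, On the initial layer and the existence theorem for
the nonlinear Boltzmann equation, \emph{Math. Methods Appl. Sci.} 9 (1987),
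342--366.

\bibitem{LT} C. Lattanzio and A. E. Tzavaras, Relative entropy in diffusive
relaxation, \emph{SIAM J. Math. Anal.} 45 (2013); arXiv:1209.2843.

\bibitem{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{MV} A. Mellet and A. Vasseur, Asymptotic analysis for a
Vlasov-Fokker-Planck/compressible Navier-Stokes system of equations,
\emph{Comm. Math. Phys.} 281 (2008), 573--596.

\bibitem{MT} S. Motsch and E. Tadmor, A new model for self-organized dynamics
and its flocking behavior, \emph{J. Stat. Phys.} 144 (2011), 923--947.

\bibitem{SR} L. Saint-Raymond, Hydrodynamic limits: some improvements of the
relative entropy method, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26
(2009), 705--744.

\bibitem{ST} R. Shvydkoy and C. Tan, Isothermal hydrodynamic limit for kinetic
flocking models with nonlinear velocity alignment, arXiv:2609.30457 (2026).

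\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg-Landau
models, \emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

\end{document}
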